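\documentclass[reqno,10pt]{amsart}
\usepackage{geometry,amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title[Liouville theorems without conditions on the density]{Liouville Type Theorems for the Compressible Navier-Stokes Equations without Conditions on the Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study smooth stationary solutions of the barotropic compressible Navier-Stokes equations on $\R^d$ with finite Dirichlet integral, for every adiabatic exponent $\gamma>1$ and with no bound on the density. For $d\ge4$ the single condition $v\in\dot H^1$ forces the solution to be trivial. For $d=3$ every such solution has a limit state at infinity, and it is constant unless this state is at rest with positive density. For $d=2$ a solution that tends to a subsonic or supersonic stream is constant. For a fluid at rest at infinity in dimensions $2$ and $3$ we still need a weak form of the condition $v\in L^{\frac{3d}{d-1}}$. These results extend a theorem of Li and Yu \cite{LY}.
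\end{abstract}

\maketitle

\section{Introduction}

The steady flow of a viscous barotropic gas filling $\R^d$, $d\ge2$, is governed by
\begin{align}
\nabla\cdot(\rho v)&=0,\label{eq:mass}\\
\nabla\cdot(\rho v\otimes v)&=-\nabla P+\mu\Delta v+(\mu+\lambda)\nabla(\nabla\cdot v),\label{eq:mom}\\
P&=A\rho^\gamma,\label{eq:press}
\end{align}
where $\mu>0$, $\lambda+2\mu>0$, $A>0$ and $\gamma>1$; see \cite{Lions} for background. We call a solution smooth if $0\le\rho\in C^1$ and $v\in C^2$. Vacuum is allowed.

Write $(\nabla v)_{ij}=\partial_jv_i$ and
\begin{gather*}
S=\mu\nabla v+(\mu+\lambda)(\nabla\cdot v)I,\qquad D=S:\nabla v,\qquad h=\tfrac{A\gamma}{\gamma-1}\rho^{\gamma-1},\\
T=\rho v\otimes v+PI-S,\qquad J=\rho v\bigl(\tfrac12|v|^2+h\bigr)-S^{\mathsf T}v .
\end{gather*}
Then every smooth solution satisfies
\begin{equation}\label{eq:laws}
\nabla\cdot T=0,\qquad \nabla\cdot J=-D,\qquad v\cdot\nabla P=-\gamma P\,\nabla\cdot v .
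\end{equation}
If $\nabla v\in L^2$, Plancherel's theorem gives $\|\nabla\cdot v\|_2\le\|\nabla v\|_2$, so $\int D\ge\min(\mu,\lambda+2\mu)\|\nabla v\|_2^2$. Hence $v$, and then $\rho$, is constant as soon as $\int D=0$. The task is therefore to show that no energy flows in from infinity.

Chae \cite{Chae} did this for $\rho\in L^\infty$, $\nabla v\in L^2$ and $v\in L^{\frac d{d-1}}\cap L^{\frac{3d}{d-1}}$. Li and Yu \cite{LY} reduced the hypotheses to
\begin{align}
&\rho\in L^\infty,\quad v\in\dot H^1 &&\text{if } d\ge4,\label{eq:LY1}\\
&\rho\in L^\infty,\quad \nabla v\in L^2,\quad v\in L^{\frac{3d}{d-1}} &&\text{if } d=2,3.\label{eq:LY2}
\end{align}
For $d=3$ and bounded density, Lorentz space variants are due to Zhong \cite{Zhong} and to Li and Niu \cite{LN}. Jiu, Tan and Yan \cite{JTY} give criteria that do not assume $\nabla v\in L^2$. Cho, Feireisl and Yang \cite{CFY} treat weak solutions with potential forces for $d=3$. They allow unbounded densities when $\gamma\ge3$, under integrability or growth conditions on $\rho$. They also allow a bounded velocity that does not decay, provided $\rho\in L^1\cap L^\infty$.

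One would like to prove that $\nabla v\in L^2$ alone makes a solution constant. In this direction we remove the hypothesis on the density from \eqref{eq:LY1} and \eqref{eq:LY2}. For $d=3$ we also remove all further hypotheses on the velocity, except for one type of behavior at infinity.

We say that a function $g$ \emph{tends to $g_\infty$ in measure} if $\{|g-g_\infty|>\varepsilon\}$ has finite measure for every $\varepsilon>0$. If $(\rho,v)$ tends to a constant $(\rho_\infty,v_\infty)\in[0,\infty)\times\R^d$ in measure, we call this constant the \emph{far field} of the solution.

\begin{theorem}\label{thm:main}
Let $(\rho,v)$ be a smooth solution of \eqref{eq:mass}--\eqref{eq:press}. If $d\ge3$, assume $v\in\dot H^1(\R^d)$. If $d=2$, assume $\nabla v\in L^2$ and $v\in L^p$ for some $1\le p<\infty$. Then the solution has a far field $(\rho_\infty,0)$. Moreover $v\equiv0$ and $\rho\equiv\rho_\infty$ in each of the following cases:
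\begin{itemize}
\item[(a)] $d\ge4$;
\item[(b)] $\rho_\infty=0$;
\item[(c)] $d\in\{2,3\}$ and $\displaystyle\liminf_{R\to\infty}\frac1R\int_{R<|x|<2R}\min(|v|,1)^3\,dx=0$.
\end{itemize}
\end{theorem}

\begin{remark}
By H\"older's inequality, the condition in (c) holds if $v\in L^{\frac{3d}{d-1}}$. Thus the theorem of Li and Yu is true with no assumption on $\rho$. Case (b) needs no rate of decay. It applies whenever the mean of $\rho$ over $B_R$ tends to zero along a sequence $R\to\infty$.
\end{remark}

Next we let the gas move at infinity. If $d\ge3$ and $\nabla v\in L^2$, then $v-v_\infty\in\dot H^1$ for a unique constant $v_\infty$.

\begin{theorem}\label{thm:moving}
Let $d\ge3$ and let $(\rho,v)$ be a smooth solution of \eqref{eq:mass}--\eqref{eq:press} with $\nabla v\in L^2$ and $v_\infty\ne0$. If $d\ge4$, assume also that $\gamma\ge\frac{d-1}2$ or that $\rho\in L^\infty$. Then $(\rho,v)$ is constant.
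\end{theorem}

\begin{remark}
The far field may be subsonic, sonic, supersonic or a vacuum. By Theorems \ref{thm:main} and \ref{thm:moving}, a nonconstant smooth solution on $\R^3$ with $\nabla v\in L^2$ must have $v_\infty=0$ and $0<\rho_\infty<\infty$.
\end{remark}

In the plane, a nonsonic stream also needs no extra integrability.

\begin{theorem}\label{thm:plane}
Let $d=2$ and let $(\rho,v)$ be a smooth solution of \eqref{eq:mass}--\eqref{eq:press} with $\nabla v\in L^2$. Suppose that it has a far field with $\rho_\infty>0$, $v_\infty\ne0$ and $|v_\infty|^2\ne A\gamma\rho_\infty^{\gamma-1}$. Then $(\rho,v)$ is constant.
\end{theorem}

\begin{remark}
We do not remove condition (c) when $d\le3$, $v_\infty=0$ and $\rho_\infty>0$. There the Mach number tends to zero at infinity, and for $d=3$ one meets the analogue of the open Liouville problem for incompressible flow \cite[Remark X.9.4]{Galdi}. We also leave open the case $d\ge4$, $v_\infty\ne0$ when $\rho$ is unbounded and $\gamma<\frac{d-1}2$. For $d=2$ we do not treat sonic streams, a moving vacuum, or velocities that neither have a nonzero limit nor lie in some $L^p$.
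\end{remark}

The main new tool is Lemma \ref{lem:key}. It says that, after an $L^2$ change of the pressure, the square root of the Bernoulli function $\frac12|v|^2+h$ has finite Dirichlet integral. Cutting off along its level sets replaces both the bound on $\rho$ and the cut-off in $|v|$ of \cite{LY}.

Several other ingredients are adapted from earlier work. The Bernoulli function is a classical tool for incompressible flow \cite{GW}. The estimate of $\nabla\varphi$ in Lemma \ref{lem:key} is of the type proved by Cianchi and Maz'ya \cite{CM}. The pressure estimate on annuli follows Tsai \cite{Tsai}. The contraction arguments in Section 4 are modeled on the incompressible theory in \cite{Galdi}, and the test function used near vacuum on the pressure estimates in \cite{Lions}. For plane supersonic flow we use entropies in the manner of Lax \cite{Lax} and the interaction functional of Bony \cite{Bony}.

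Section 2 contains Lemma \ref{lem:key} and the existence of the far field. Theorem \ref{thm:main} is proved in Section 3, and Theorems \ref{thm:moving} and \ref{thm:plane} in Section 4.

\subsubsection*{Notations}
\begin{itemize}
\item $X\lesssim Y$ and $X=O(Y)$ mean $|X|\le CY$. After Lemma \ref{lem:key}, constants may depend on the solution.
\item $\|\cdot\|_p$ is the norm of $L^p(\R^d)$. For $d\ge3$ we put $2^*=\frac{2d}{d-2}$ and $\dot H^1=\{g\in L^{2^*}:\nabla g\in L^2\}$.
\item We put $m=\frac{2\gamma}{\gamma-1}>2$, so that $m/\gamma=m-2$. Then $P=\Pi(h)$ and $\rho=\Pi'(h)$, where $\Pi(h)$ is a constant multiple of $h^{m/2}$.
\item $\phi:[0,\infty)\to[0,1]$ is a fixed smooth function, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We put $\phi_R(x)=\phi(|x|/R)$ and $C_R=\{R<|x|<2R\}$. A fixed mollifier is denoted by $\psi$.
\end{itemize}

\section{Regularization Lemmas}

Throughout the rest of the paper $(\rho,v)$ is a smooth solution with $\nabla v\in L^2$. For an inviscid flow one has $|\nabla h|\le|v||\nabla v|$ away from vacuum, so the gradient of $(|v|^2+2h)^{1/2}$ is bounded by $2|\nabla v|$. The first lemma is a substitute for this fact in the viscous case.

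\begin{lemma}\label{lem:key}
There is $V\in H^1_{\rm loc}(\R^d)$ with $V\ge|v|$ such that, with $\hat h=\frac12(V^2-|v|^2)$,
\begin{equation}\label{eq:key}
\|\nabla V\|_2+\|P-\Pi(\hat h)\|_2\le C(d,\gamma,A,\mu,\lambda)\|\nabla v\|_2 .
\end{equation}
Moreover $|\nabla V^2|\le|v|f_1+f_2$ for some $f_1\in L^2$ and $f_2\in L^{\frac{2m}{m+1}}$.
\end{lemma}

\begin{proof}
\emph{Step 1: an auxiliary problem.} Fix $0<\kappa<1$. For $z\in\R$ and $\varphi\in\R^d$ put
\[
n_0=(\kappa+|\varphi|^2)^{1/2},\qquad n=(n_0^2+|v(x)|^2)^{1/2},\qquad
\Lambda(x,z,\varphi)=n^2\bigl(z^2+(nn_0)^m\bigr)^{1/\gamma}.
\]
Let $\tau=\varphi\cdot\nabla_\varphi\log\Lambda$. Since $m/\gamma=m-2$, we have
\begin{gather}
0\le\tau\le2m-2,\qquad |\nabla_x\log\Lambda|\le m|\nabla v|/n,\label{eq:L1}\\
\Lambda^{1/2}|\varphi|\ge(n|\varphi|)^{m/2},\qquad \Lambda\ge n_0^{2m-2}.\label{eq:L2}
\end{gather}
The map $\varphi\mapsto\Lambda\varphi$ is a diffeomorphism of $\R^d$. Its Jacobian matrix is $\Lambda M$, where $M=I+\tau\,\varphi\otimes\varphi/|\varphi|^2$ satisfies $I\le M\le(2m-1)I$. Let $\mathbf a(x,z,\xi)$ be the inverse map, and let $s=\frac{2m}{2m-1}$. Then $\mathbf a\in C^2$ and $\mathbf a(x,z,0)=0$. For fixed $\kappa$ and bounded $(x,z)$, the matrix $\nabla_\xi\mathbf a$ is symmetric with eigenvalues comparable to $(1+|\xi|)^{s-2}$, and $|\nabla_{x,z}\mathbf a|\lesssim(1+|\xi|)^{s-2}|\xi|$.

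For $L\ge1$ consider the problem
\begin{equation}\label{eq:aux}
-\nabla\cdot\mathbf a(x,q,\nabla q)+q=P\quad\text{in }B_{3L},\qquad q\in W^{1,s}_0(B_{3L}).
\end{equation}
Let $\bar P=\sup_{B_{3L}}P$, and first truncate both undifferentiated occurrences of $q$ to $[0,\bar P]$. The resulting operator is bounded, coercive and strictly monotone in the gradient, so the Leray--Lions theorem \cite{LL} gives a weak solution. Testing with $(q-\bar P)_+$ and with $\min(q,0)$ shows that $0\le q\le\bar P$. Thus $q$ solves \eqref{eq:aux}. Under the above structure conditions, bounded weak solutions with bounded right side belong to $C^{1,\alpha}_{\rm loc}$ \cite[Theorem 1]{Tolk}. The equation is then locally uniformly elliptic, and difference quotients and Schauder estimates give $q\in C^2(B_{3L})$.

From now on $\varphi=\mathbf a(x,q,\nabla q)\in C^1$, and $n,n_0,\Lambda,M$ are evaluated along this solution. Put $g=P-q$ and $F=(g^2+\Lambda|\varphi|^2)^{1/2}$. Then
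\begin{equation}\label{eq:sys}
\nabla q=\Lambda\varphi,\qquad \nabla\cdot\varphi=-g .
\end{equation}
The implicit constants below do not depend on $\kappa$, $L$ or the solution.

\emph{Step 2: the gradient of $\varphi$.} Differentiating the first equation in \eqref{eq:sys} gives
\[
M\nabla\varphi=H-\varphi\otimes\nabla_x\log\Lambda,\qquad H=\Lambda^{-1}\nabla^2q-(\partial_z\Lambda)\,\varphi\otimes\varphi .
\]
By \eqref{eq:L1}, $\nabla\varphi=M^{-1}H+O(|\nabla v|)$. The matrix $H$ is symmetric, so
\[
\operatorname{tr}\bigl((M^{-1}H)^2\bigr)=|M^{-1/2}HM^{-1/2}|^2\ge(2m-1)^{-2}|M^{-1}H|^2 .
\]
Therefore $|\nabla\varphi|^2\le C\operatorname{tr}((\nabla\varphi)^2)+C|\nabla v|^2$. Let
\[
\zeta=\phi_L^d,\qquad X=\|\zeta F\|_2,\qquad Y=\|\nabla v\|_2+\bigl\||\nabla\zeta|\varphi\bigr\|_2 .
\]
The identity $\int\operatorname{tr}((\nabla Z)^2)=\int(\nabla\cdot Z)^2$, applied to $Z=\zeta\varphi$, now yields
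\begin{equation}\label{eq:gradphi}
\|\zeta\nabla\varphi\|_2\lesssim X+Y .
\end{equation}

\emph{Step 3: the momentum equation.} Test $\nabla P=\nabla\cdot S-\rho v\cdot\nabla v$ with $\zeta^2\varphi$, and write $P=q+g$. By \eqref{eq:sys},
\[
X^2=2\int g\zeta\,\varphi\cdot\nabla\zeta-\int S:\nabla(\zeta^2\varphi)-\int\zeta^2\rho\,(v\cdot\nabla v)\cdot\varphi .
\]
We have $\rho\lesssim q^{1/\gamma}+|g|^{1/\gamma}$, and the exponent conjugate to $\gamma$ is $m/2$. Young's inequality and \eqref{eq:L2} give the pointwise bound
\[
\rho|v||\varphi|\lesssim q^{1/\gamma}n|\varphi|+|g|+(n|\varphi|)^{m/2}\lesssim F .
\]
Together with \eqref{eq:gradphi} this shows $X^2\lesssim Y(X+Y)$, that is, $X\lesssim Y$.

Since $2<\frac{2d}{d-1}<2m$, \eqref{eq:L2} gives $|\varphi|^{\frac{2d}{d-1}}\le C_\kappa F^2$ with $C_\kappa$ independent of $L$. Also $|\nabla\zeta|\lesssim L^{-1}\zeta^{1-1/d}$. By H\"older's inequality,
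\[
\bigl\||\nabla\zeta|\varphi\bigr\|_2\le C_\kappa L^{-1/2}X^{1-1/d}.
\]
So we can choose $L=L_\kappa\ge1/\kappa$ such that $f_\kappa=(F+|\nabla\varphi|+|\nabla v|)\one_{B_L}$ satisfies $\|f_\kappa\|_2\lesssim\|\nabla v\|_2+\kappa$.

\emph{Step 4: the function $V$.} On $B_L$ define the locally Lipschitz functions
\[
h_\kappa=\max\bigl(\Pi^{-1}(q),\,nn_0\bigr),\qquad V_\kappa=(|v|^2+2h_\kappa)^{1/2}\ge n .
\]
Where $\Pi^{-1}(q)>nn_0$ we have $\Lambda\lesssim n^2q^{2/\gamma}$, and hence $|\nabla h_\kappa|\lesssim q^{-1/\gamma}\Lambda|\varphi|\lesssim nF$. At almost every other point, $|\nabla h_\kappa|=|\nabla(nn_0)|\lesssim nf_\kappa$. So $V_\kappa|\nabla V_\kappa|\lesssim nf_\kappa$. As $|\varphi|^m\le F$ by \eqref{eq:L2}, we obtain
\[
|\nabla V_\kappa|\lesssim f_\kappa,\qquad |\nabla V_\kappa^2|\lesssim(\sqrt\kappa+|v|)f_\kappa+f_\kappa^{1+1/m}.
\]
Considering $|\varphi|^2\ge\kappa$ and $|\varphi|^2<\kappa$ separately, we also get
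\[
|P-\Pi(h_\kappa)|\lesssim|g|+(nn_0)^{m/2}\lesssim F+(\kappa+\sqrt\kappa\,|v|)^{m/2}.
\]
In particular $V_\kappa$ is bounded in $H^1_{\rm loc}$. Along a sequence $\kappa\to0$ it converges to some $V$, weakly in $H^1_{\rm loc}$ and almost everywhere. Lower semicontinuity and Fatou's lemma give \eqref{eq:key}. For $f_1$ and $f_2$ we take multiples of weak limits of $f_\kappa$ and $f_\kappa^{1+1/m}$.
\end{proof}

\begin{lemma}\label{lem:far}
If $d\ge3$, or if $d=2$ and $v\in L^p$ with $1\le p<\infty$, then the solution has a far field.
\end{lemma}

\begin{proof}
Since $P-\Pi(\hat h)\in L^2$, it is enough to show that $v$ and $V$ tend to constants in measure. For $d\ge3$ this follows from Sobolev's inequality.

For $d=2$ we may assume $p>2$, by the Gagliardo--Nirenberg inequality. Lemma \ref{lem:key} then gives $\nabla V^2\in L^{r_1}+L^{r_2}$ with $1<r_1\le r_2<2$. Hence $V^2-\psi*V^2\in L^{r_1}+L^{r_2}$ and $\nabla(\psi*V^2)\in L^{r_2}$. Sobolev's inequality applied to $\psi*V^2$ finishes the proof.
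\end{proof}

From now on the solution has a far field. We write $a=v_\infty$ and denote by $P_\infty$, $h_\infty$ the values corresponding to $\rho_\infty$. Then $V$ tends in measure to $V_\infty=(|a|^2+2h_\infty)^{1/2}$. We put
\[
f=|\nabla v|+|\nabla V|+|P-\Pi(\hat h)|\in L^2 .
\]
For every $s>0$,
\begin{equation}\label{eq:low}
|v|\le s,\qquad \rho+P+|T|+|J|\le C_s(1+f)\qquad\text{on }\{V\le s\}.
\end{equation}
We shall often use that $1+f$ lies in $L^1\cap L^2$ on any set of finite measure.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Cut-off functions and fluxes at infinity}
For a locally integrable vector field $Z$ let
\[
\Phi(Z)=-\lim_{R\to\infty}\int Z\cdot\nabla\phi_R
\]
whenever the limit exists. For matrices, $\Phi$ is taken row by row. If $\nabla\cdot Z\in L^1$, then $\Phi(Z)=\int\nabla\cdot Z$. If $Z\in L^1$, or if $d=2$ and $Z\in L^2$, then $\Phi(Z)=0$. Furthermore,
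\begin{equation}\label{eq:limit}
Z_k\in L^1,\quad Z_k\to Z\text{ in }L^1_{\rm loc},\quad|\nabla\cdot Z_k|\le g\in L^1\quad\Longrightarrow\quad\Phi(Z)=0,
\end{equation}
because $|\int Z_k\cdot\nabla\phi_R|=|\int(1-\phi_R)\nabla\cdot Z_k|\le\int_{|x|>R}g$.

By a \emph{cut-off} we mean a function $\chi=\chi_0(V,v)$, where $\chi_0\in C_c^\infty(\R^{1+d};[0,1])$ equals $1$ near $(V_\infty,a)$. The set $\{\chi\ne1\}$ has finite measure, and $|\nabla\chi|\lesssim f\one_{\{\chi\ne1\}}$. By \eqref{eq:laws} and \eqref{eq:low}, the fields $\chi\rho v$, $\chi T$ and $\chi J$ have integrable divergence. Their fluxes do not depend on $\chi$, since changing $\chi$ adds an integrable field.

\begin{lemma}\label{lem:flux}
We have $\Phi(\chi\rho v)=0$ and $\Phi(\chi J)=-\int D$. If $V_\infty=0$, then $\int D=0$.
\end{lemma}

\begin{proof}
Let $j=J-\frac12V^2\rho v=\rho(h-\hat h)v-S^{\mathsf T}v$. Since $h^{\frac m2-1}|h-\hat h|\le|h^{\frac m2}-\hat h^{\frac m2}|$, we have $|j|\lesssim Vf$ on all of $\R^d$. For $s>V_\infty$ put
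\[
\chi_s=\phi(V/s),\qquad Z_s=\chi_sj-\rho v\int_V^\infty t\,\phi(t/s)\,dt .
\]
By \eqref{eq:mass} and \eqref{eq:laws}, $\nabla\cdot Z_s=-\chi_sD+j\cdot\nabla\chi_s$.

On $\{V\le s\}$ we have $Z_s=J-c_1s^2\rho v$, where $c_1=\int_0^\infty t\phi(t)\,dt$. On $\{V\ge2s\}$ we have $Z_s=0$. Hence $Z_s-\chi(J-c_1s^2\rho v)\in L^1$, and
\begin{equation}\label{eq:levels}
\Bigl|\Phi(\chi J)-c_1s^2\,\Phi(\chi\rho v)+\int\chi_sD\Bigr|\le C\int_{\{s<V<2s\}}f^2
\end{equation}
with $C$ independent of $s$. Letting $s\to\infty$ gives first $\Phi(\chi\rho v)=0$ and then $\Phi(\chi J)=-\int D$.

If $V_\infty=0$, we may also let $s\to0$ in \eqref{eq:levels}. This gives $\int D=\int_{\{V=0\}}D$. The last integral vanishes, because $\nabla v=0$ almost everywhere on $\{v=0\}$.
\end{proof}

We shall also need the energy flux relative to the far field,
\begin{align*}
J_*&=J-(T-P_\infty I)^{\mathsf T}a+\bigl(\tfrac12|a|^2-h_\infty\bigr)\rho v\\
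&=\rho v\bigl(\tfrac12|v-a|^2+h-h_\infty\bigr)-(P-P_\infty)a-S^{\mathsf T}(v-a).
\end{align*}
Since $(1-\chi)a\in L^1$, we have $\Phi(\chi a)=0$. Lemma \ref{lem:flux} therefore gives
\begin{equation}\label{eq:balance}
\int D=-\Phi(\chi J_*)-a\cdot\Phi(\chi T).
\end{equation}

\subsection{Reduction to a perturbed Euler system}\label{sec:euler}
In this subsection $\rho_\infty>0$, and $c=(A\gamma\rho_\infty^{\gamma-1})^{1/2}$ is the speed of sound. For small $\delta>0$ put
\[
\hat U=\bigl(c^{-1}(\hat h-h_\infty),\,v-a\bigr),\qquad U=(U_0,w)=\phi(|\hat U|/\delta)\,\hat U .
\]
Then $U$ tends to $0$ in measure, $|U|\le2\delta$, and $|\nabla U|\lesssim f\one_{\{0<|\hat U|<2\delta\}}$. So $\|U\|_\infty+\|\nabla U\|_2$ is as small as we wish if $\delta$ is small. For $d\ge3$ we have $U\in\dot H^1$. We set
\[
\tilde h=h_\infty+cU_0,\quad \tilde v=a+w,\quad \tilde P=\Pi(\tilde h),\quad\tilde\rho=\Pi'(\tilde h),\quad\tilde c^{\,2}=(\gamma-1)\tilde h .
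\]
Outside a set $E$ of finite measure,
\begin{equation}\label{eq:offE}
\chi=1,\quad v=\tilde v,\quad \tfrac12\rho_\infty\le\rho\le2\rho_\infty,\quad|\rho-\tilde\rho|+|h-\tilde h|+|P-\tilde P|\lesssim f .
\end{equation}

Let $\E$ be the space of $e\in L^2$ that can be written as
\begin{equation}\label{eq:E}
e=\nabla\cdot G+\sigma,\qquad G\in L^2,\quad\sigma\in L^1 .
\end{equation}
By the product rule, $\E$ is stable under multiplication by smooth functions of $U$. Writing $e=\psi*e+\nabla\cdot\nabla\Delta^{-1}(e-\psi*e)$, we see that one can always take $G\in H^1$ and $\sigma\in L^1\cap L^\infty$. If $d\ge3$, Sobolev's inequality then shows that one can instead take $G\in L^2$ and $\sigma=0$.

By \eqref{eq:low} and \eqref{eq:offE}, the differences $\chi\rho v-\tilde\rho\tilde v$ and $\chi T-\tilde\rho\tilde v\otimes\tilde v-\tilde PI$ lie in $L^2$. Hence
\begin{equation}\label{eq:euler1}
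\nabla\cdot(\tilde\rho\tilde v)\in\E,\qquad\nabla\cdot(\tilde\rho\tilde v\otimes\tilde v)+\nabla\tilde P\in\E,
\end{equation}
and consequently
\begin{equation}\label{eq:euler2}
\tilde v\cdot\nabla\tilde h+\tilde c^{\,2}\,\nabla\cdot\tilde v\in\E,\qquad\tilde v\cdot\nabla\tilde v+\nabla\tilde h\in\E .
\end{equation}
Define
\[
\mathcal AU=a\cdot\nabla U+c\,(\nabla\cdot w,\nabla U_0),\qquad Q(U)=\tfrac12|U|^2a+cU_0w .
\]
The operator $\mathcal A$ has constant symmetric coefficient matrices, and $\nabla\cdot Q(U)=U\cdot\mathcal AU$. Freezing the coefficients in \eqref{eq:euler2} at $U=0$, we find for $d\ge3$
\begin{equation}\label{eq:linear}
\mathcal AU=BU+\nabla\cdot G,\qquad G\in L^2,\quad|B|\le C|\nabla U|,
\end{equation}
with $C$ independent of $\delta$. Finally, $\Pi''(h_\infty)=\rho_\infty/c^2$, so Taylor's formula and \eqref{eq:offE} give, for all $d\ge2$,
\begin{equation}\label{eq:taylor}
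\chi J_*=\rho_\infty Q(U)+O(|U|^3+|U|f)+\text{an integrable field}.
\end{equation}

\begin{lemma}\label{lem:L4}
Let $d\ge3$ and $\rho_\infty>0$. If $U\in L^4$, then $\Phi(\chi J_*)=0$. In particular $\Phi(\chi J_*)=0$ whenever $d\ge4$.
\end{lemma}

\begin{proof}
The error term in \eqref{eq:taylor} has zero flux, because
\[
\frac1R\int_{C_R}|U|(|U|^2+f)\lesssim\|U\|_{L^{2^*}(C_R)}\bigl(\|U\|_4^2+\|f\|_2\bigr)\to0 .
\]
Since $BU\in L^{4/3}$, the functional $l(Y)=\int BU\cdot Y-\int G:\nabla Y$ is continuous on $\dot H^1\cap L^4$. By \eqref{eq:linear} it equals $\int\mathcal AU\cdot Y$ if also $Y\in L^2$. As $\phi_RU\to U$ in $\dot H^1\cap L^4$, we get $\Phi(Q(U))=\lim l(\phi_RU)=l(U)$.

Now let $U^k\in H^1\cap L^4$ be obtained from $U$ by the Fourier multiplier $\phi(|\xi|/k)-\phi(k|\xi|)$. Then $U^k\to U$ in $\dot H^1\cap L^4$ as $k\to\infty$. The symbol of $\mathcal A$ is skew-Hermitian, so $l(U^k)=\int\mathcal AU\cdot U^k=0$ by Plancherel's theorem. Thus $l(U)=0$.

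If $d\ge4$, then $2^*\le4$, so $U\in L^{2^*}\cap L^\infty\subset L^4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The far field exists by Lemma \ref{lem:far}, and $a=0$. We must show that $\int D=0$. If $\rho_\infty=0$, then $V_\infty=0$ and Lemma \ref{lem:flux} applies. This proves (b). If $\rho_\infty>0$ and $d\ge4$, we use \eqref{eq:balance} and Lemma \ref{lem:L4}. This proves (a).

It remains to treat (c) with $\rho_\infty>0$. Here $|w|\le\min(|v|,1)$. By \eqref{eq:euler1},
\[
\nabla\tilde P=\nabla\cdot(G-\tilde\rho\,w\otimes w)+\sigma,\qquad G\in L^2,\quad\sigma\in L^{6/5}.
\]
By Bogovskii's theorem \cite[Section III.3]{Galdi} and scaling, every $g\in L^3(C_R)$ with mean zero is the divergence of some $Y\in W_0^{1,3}(C_R)$ with
\[
\|\nabla Y\|_3+R^{\frac d6-1}\|Y\|_6\lesssim\|g\|_3 .
\]
Let $P_R$ be the mean of $\tilde P$ over $C_R$. By duality, with all norms taken over $C_R$,
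\[
\|\tilde P-P_R\|_{3/2}\lesssim\|w\|_3^2+R^{\frac d6}\|G\|_2+R^{1-\frac d6}\|\sigma\|_{6/5}=\|w\|_3^2+o(R^{2/3}).
\]
Likewise $\|f\|_{L^{3/2}(C_R)}=o(R^{2/3})$.

The numbers $h_R=\Pi^{-1}(P_R)$ are bounded, so Lemma \ref{lem:flux} gives
\[
\int D=\int\chi(J-h_R\rho v)\cdot\nabla\phi_R+o(1).
\]
The set $E$ contributes $O(1/R)$ to the last integral. Outside $E$ we have $|J-h_R\rho v|\lesssim|w|(|w|^2+|\tilde P-P_R|+f)$. With $k_R=R^{-1}\int_{C_R}|w|^3$, H\"older's inequality yields
\[
\int D\lesssim k_R+o(1)\,k_R^{1/3}+o(1).
\]
Since $\liminf k_R=0$, the proof is complete.\qed

\section{Proofs of Theorems \ref{thm:moving} and \ref{thm:plane}}

Now $a\ne0$. We first show that no net force acts on the gas from infinity.

\begin{lemma}\label{lem:force}
If $\gamma\ge\frac{d-1}2$, or if $d\ge3$ and $\rho\in L^\infty$, then $\Phi(\chi T)=0$.
\end{lemma}

\begin{proof}
Take $s>V_\infty$ and $\chi=\phi(V/2s)$. Since $\nabla\cdot T=0$, it suffices to show that $\Phi((1-\chi)T)=0$. If $d\ge3$ and $\rho$ is bounded, then $(1-\chi)T\in L^1$ and we are done.

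In the other case let $W=(V-s)_+$. It vanishes outside a set of finite measure, so $W\in H^1$. Moreover
\[
|(1-\chi)T|\lesssim W^m+f\one_{\{W>0\}} .
\]
Choose $R_k\to\infty$ such that the integral of $|\nabla W|^2+W^2+f\one_{\{W>0\}}$ over $\partial B_{R_k}$ tends to zero. We may avoid the null set of radii for which the divergence theorem or the restriction of $W$ fails. On spheres of radius at least $1$, the embedding $H^1\subset L^m$ holds with a uniform constant if $(d-3)m\le2(d-1)$. This condition is equivalent to $\gamma\ge\frac{d-1}2$. So the flux of $(1-\chi)T$ through $\partial B_{R_k}$ tends to zero.
\end{proof}

The condition $\gamma\ge\frac{d-1}2$ always holds for $d\le3$. By \eqref{eq:balance}, both theorems therefore follow from
\begin{equation}\label{eq:goal}
\Phi(\chi J_*)=0 .
\end{equation}
We rotate so that $a=|a|e_1$, and write $x=(t,y)\in\R\times\R^{d-1}$. The norm of $L^p_tL^q_y$ is denoted by $\|\cdot\|_{p,q}$. If a field $Z$ and its divergence are integrable, then
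\begin{equation}\label{eq:slice}
\Bigl|\int Z_1(t,y)\,dy\Bigr|\le\|\nabla\cdot Z\|_1\qquad\text{for a.e. }t .
\end{equation}

\subsection{Proof of Theorem \ref{thm:moving} for $\rho_\infty>0$}
By Lemma \ref{lem:L4} we only have to show that $U\in L^4$ when $d=3$. Add an artificial viscosity to \eqref{eq:linear}:
\[
(\mathcal A-\Delta)U=BU+\nabla\cdot G',\qquad G'=G-\nabla U\in L^2 .
\]
The symbol of $\mathcal A-\Delta$ is a normal matrix with eigenvalues $|\xi|^2+i(a\cdot\xi+jc|\xi|)$, $j\in\{0,\pm1\}$. Let $\mathcal K(\xi)$ be its inverse.

If $|\mathcal K(\xi)|>1/s$, then $|\xi|^2<s$ and $\bigl|a\cdot\xi+jc|\xi|\bigr|<s$ for some $j$. On the sphere $|\xi|=r$ the second condition describes a zone of area at most $4\pi rs/|a|$. Integrating over $r<\sqrt s$ gives $|\{|\mathcal K|>1/s\}|\lesssim s^2$. Thus $\mathcal K\in L^{2,\infty}$, whatever the Mach number. Since $|\xi|^2|\mathcal K|\le1$, we also have $|\xi|\mathcal K\in L^{4,\infty}\cap L^{3,\infty}$.

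By H\"ormander's theorem \cite[Theorem 1.11]{Hor}, a multiplier in $L^{r,\infty}$ with $1<r<\infty$ maps $L^p$ to $L^q$ if $1<p\le2\le q<\infty$ and $\frac1p-\frac1q=\frac1r$. Hence
\[
\mathcal K:L^{4/3}\to L^4,\qquad\mathcal K:L^{3/2}\to L^6,\qquad\mathcal K\nabla\cdot:L^2\to L^4\cap L^6 .
\]
Choose $\delta$ so that $\|B\|_2$ is small. Then $Y\mapsto\mathcal K(BY)+\mathcal K\nabla\cdot G'$ is a contraction both on $L^6$ and on $L^4\cap L^6$. The difference between $U$ and its image lies in $L^6$ and is annihilated by $\mathcal A-\Delta$. Its Fourier transform is supported at the origin, so it vanishes. Thus $U$ is the unique fixed point in $L^6$, and $U\in L^4$.\qed

\subsection{Proof of Theorem \ref{thm:moving} for $\rho_\infty=0$}
Put $u=v-a=(u_1,u')\in\dot H^1$. Take $\chi_0$ supported in $\{|v-a|<|a|/2\}$, and let $\Omega=\{x:(V,v)(x)\in\operatorname{supp}\chi_0\}$. The complement of $\Omega$ has finite measure. The main point is to prove
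\begin{equation}\label{eq:PL2}
P\in L^2(\Omega).
\end{equation}
Let $N(k)=|\{P>k\}|$. On $\Omega$ we have $P\lesssim f+\hat h\lesssim f+|V-V_\infty|+|u|$. Hence
\begin{equation}\label{eq:alpha}
N(k)\lesssim k^{-2\alpha},\qquad0<k\le1,
\end{equation}
holds with $\alpha=\alpha_0:=\frac d{d-2}$. We assume \eqref{eq:alpha} for some $\alpha\in(1,\alpha_0]$ and improve it. Below, $K=k^{-\alpha}$ and $E_k=\Omega\cap\{P>k\}$, and constants do not depend on $k$.

\emph{Step 1: cross sections.} Let $\beta=\chi\,(1-\phi(P/k))$. By the last identity in \eqref{eq:laws},
\[
\sigma_k:=\nabla\cdot(\beta v)=O(f\one_{E_k}).
\]
Repeat this with $k/2$ in place of $k$, and with a cut-off of the same kind that equals $1$ on $\Omega$. Since $v_1\ge|a|/2$ on its support, \eqref{eq:slice} gives $\|\one_{E_k}\|_{\infty,1}\lesssim N(k/2)^{1/2}\lesssim K$. As $|E_k|\lesssim K^2$, it follows that
\begin{equation}\label{eq:mixed}
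\|\one_{E_k}\|_{p,q}\lesssim K^{\frac1p+\frac1q},\qquad1\le q\le p\le\infty .
\end{equation}
Put $\pi=\chi\min(P,1)$ and $\varrho=\chi\min(\rho,1)$. Summing over dyadic levels, we get
\begin{equation}\label{eq:sections}
\|\pi\one_{\{P>k/4\}}\|_{\infty,1}\lesssim kK,\qquad\|\varrho\|_{\infty,r}<\infty\quad\text{for }r>\gamma\alpha_0 .
\end{equation}

\emph{Step 2: the test function.} The field $\chi(\rho u\otimes v+PI-S)$ has integrable divergence. So, by \eqref{eq:low},
\begin{equation}\label{eq:vacmom}
\nabla\pi+\nabla\cdot(\varrho\,u\otimes v)=\nabla\cdot G+\sigma,\qquad G\in L^2,\quad\sigma\in L^1 .
\end{equation}
Let $\ell=C_1K^{1/(d-1)}$. If $C_1$ is large, \eqref{eq:sections} gives $e^{\ell^2\Delta_y}\pi\le k/2$. Put
\[
\mathcal B=-\int_0^{\ell^2}\nabla_ye^{s\Delta_y}\,ds,\qquad\varphi=\bigl(0,\mathcal B(\beta v_1)\bigr).
\]
The kernel of $\mathcal B$ has $L^1$ norm $O(\ell)$. The operator $\nabla_y\mathcal B=\nabla_y^2\Delta_y^{-1}(1-e^{\ell^2\Delta_y})$ is bounded on $L^q(\R^{d-1})$ for $1<q<\infty$, uniformly in $\ell$. We have
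\[
|\varphi|\lesssim\ell,\qquad\nabla\cdot\varphi=(1-e^{\ell^2\Delta_y})(\beta v_1),\qquad\partial_t\varphi=\bigl(0,\mathcal B\sigma_k-\mathcal B\,\nabla_y\cdot(\beta u')\bigr).
\]
Thus $\varphi\in L^\infty\cap W^{1,s}$ for $1<s\le2$, while $\pi$ and $\varrho u\otimes v$ lie in $L^{2^*}$. By approximation we may test \eqref{eq:vacmom} with $\varphi$:
\[
\int\beta v_1(\pi-e^{\ell^2\Delta_y}\pi)=\int(G:\nabla\varphi-\sigma\cdot\varphi)-\int\varrho\,u\cdot(v\cdot\nabla)\varphi=:I_1+I_2 .
\]
Where $\beta>0$ we have $\pi\ge k\chi$. So the left side is at least $\frac14|a|k\int\beta-C$.

\emph{Estimate of $I_1$.} Let $G^*\in L^2$ be the sum of the Hardy--Littlewood maximal functions in $y$ of all components of $\nabla_y^2\Delta_y^{-1}G$. It does not depend on $k$, and
\[
|I_1|\lesssim\int\beta G^*+\ell\lesssim\int\beta G^*+K^{1/2}.
\]

\emph{Estimate of $I_2$.} Fix a small $\varepsilon=\varepsilon(d,\gamma)>0$ and put $\theta=\frac{1-\varepsilon}{d-1}\le\frac12$. By the trace theorem, $u\in L^2_t\dot H^1_y\cap L^\infty_t\dot H^{1/2}_y$. Interpolation, Sobolev's inequality and \eqref{eq:sections} give
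\[
\|u\|_{p,q}+\|\varrho\|_{\infty,r}<\infty,\qquad\tfrac1p=\tfrac12-\varepsilon,\quad\tfrac1q=\tfrac12-\theta,\quad\tfrac1r=4\varepsilon .
\]
The integrand of $I_2$ is bounded by a multiple of
\[
\varrho|u|\bigl(|u||\nabla_y\mathcal B(\beta v_1)|+|\nabla_y\mathcal B(\beta u')|+|\mathcal B\sigma_k|\bigr).
\]
Define $(\frac1{p_1},\frac1{q_1})=(2\varepsilon,2\theta-4\varepsilon)$ and $(\frac1{p_2},\frac1{q_2})=(\varepsilon,\theta-4\varepsilon)$. Then H\"older's inequality and \eqref{eq:mixed} yield
\[
|I_2|\lesssim\|\one_{E_k}\|_{p_1,q_1}+\ell\,\|f\|_2\|\one_{E_k}\|_{p_2,q_2}\lesssim K^{1-\varepsilon}.
\]

\emph{Step 3: proof of \eqref{eq:PL2}.} We have shown that $k\int\beta\lesssim\int\beta G^*+K^{1-\varepsilon}$. For small $c_2>0$, the part of the integral where $G^*\le c_2k$ can be absorbed on the left. Since $N(2k)\le\int\beta+C$, we get
\begin{equation}\label{eq:improve}
N(2k)\lesssim\frac1k\int_{\{G^*>c_2k\}}G^*+k^{-1-(1-\varepsilon)\alpha}.
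\end{equation}
The right side is $O(k^{-1-\alpha})$. So \eqref{eq:alpha} holds with $\frac{1+\alpha}2$ in place of $\alpha$. After finitely many repetitions we have $(1-\varepsilon)\alpha<1$. Then \eqref{eq:improve} gives $\int_0^1kN(2k)\,dk\lesssim\|G^*\|_2^2+1$. Hence $\min(P,1)\in L^2$, and \eqref{eq:PL2} follows from \eqref{eq:low}.

\emph{Step 4: proof of \eqref{eq:goal}.} Let $b_k(P)=(1-\phi(P/k))P$ and $F_k(u)=\frac12(1-\phi(|u|/k))|u|^2$, and put
\[
J_k=\frac{b_k(P)}{\gamma-1}\,v+\rho vF_k(u)+(PI-S)^{\mathsf T}F_k'(u).
\]
Then $\chi J_k\in L^1$, and $\chi J_k\to\chi J_*$ in $L^1_{\rm loc}$ as $k\to0$. By \eqref{eq:mass} and \eqref{eq:laws},
\[
\nabla\cdot J_k=\frac{b_k-\gamma Pb_k'}{\gamma-1}\,\nabla\cdot v+(PI-S):\nabla\bigl(F_k'(u)\bigr).
\]
The derivatives $b_k'$ and $F_k''$ are bounded uniformly in $k$. Hence
\[
|\nabla\cdot(\chi J_k)|\lesssim(P\one_\Omega+\one_{\{\chi\ne1\}}+f)f,
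\]
and the right side is integrable by \eqref{eq:PL2}. Now \eqref{eq:limit} gives \eqref{eq:goal}.\qed

\subsection{Proof of Theorem \ref{thm:plane}}
We use the notation of Section \ref{sec:euler}. In the plane, $L^2$ fields have zero flux. So by \eqref{eq:taylor} it suffices to prove
\begin{equation}\label{eq:goal2}
U\in L^6,\qquad\Phi(Q(U))=0 .
\end{equation}
Let $\eta=\tilde h-h_\infty$, let $\vartheta$ be the angle from $e_1$ to $\tilde v$, and let $b=\frac12(|\tilde v|^2-|a|^2)+\eta$. These are smooth coordinates near $U=0$, and a direct computation gives
\begin{equation}\label{eq:Q}
2|a|\,Q(U)=\Bigl(b^2+\bigl(\tfrac{|a|^2}{c^2}-1\bigr)\eta^2+|a|^4\vartheta^2,\ 2|a|^2\eta\vartheta\Bigr)+O(|U|^3).
\end{equation}
Let $\partial_\parallel$ and $\partial_\perp$ be the unit derivatives along and across $\tilde v$. Then \eqref{eq:euler2} says that
\[
\partial_\parallel b,\qquad|\tilde v|^2\partial_\parallel\vartheta+\partial_\perp\eta,\qquad\bigl(|\tilde v|^2/\tilde c^{\,2}-1\bigr)\partial_\parallel\eta+|\tilde v|^2\partial_\perp\vartheta
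\]
belong to $\E$. Since $|a|\ne c$, for small $\delta$ the last two relations can be solved for the $t$-derivative of $Z=(\eta,\vartheta)$:
\begin{equation}\label{eq:Z}
\partial_tZ+M(Z,b)\,\partial_yZ=e\in\E .
\end{equation}
Here $M$ is smooth, and $M_0=M(0,0)$ has the eigenvalues $\pm(|a|^2/c^2-1)^{-1/2}$.

Only finitely many elements of $\E$ occur below. We represent them as in \eqref{eq:E} with $G\in H^1\subset L^\infty_tL^2_y$ and $\sigma\in L^1\cap L^\infty$. Let $\Gamma$ be the sum of the functions $|G|$, and let $g\in L^1$ be the sum of the functions $|\sigma|+|G||\nabla U|$. If $\alpha$ is bounded and $|\nabla\alpha|\lesssim|\nabla U|$, then
\begin{equation}\label{eq:product}
\alpha e=\nabla\cdot(\alpha G)+O(g).
\end{equation}
We write $[r]_k=\operatorname{sgn}(r)(|r|-k)_+$. We also use the inequality
\begin{equation}\label{eq:GN}
\|z\|_6^3\le\|z\|_{\infty,2}^2\|\partial_yz\|_2,
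\end{equation}
which follows from $\|z\|_\infty^2\le\|z\|_2\|z'\|_2$ on the line. Below, $C$ may depend on $\delta$ but not on $k$, while $C_*$ depends on neither.

\emph{Step 1: the Bernoulli function.} Both $\tilde\rho\tilde v\cdot\nabla b$ and $\nabla\cdot(\tilde\rho\tilde v)$ lie in $\E$. By \eqref{eq:product} there are fields
\[
Y^k=[b]_k^2\,\tilde\rho\tilde v+O(|[b]_k|\,\Gamma),\qquad|\nabla\cdot Y^k|\le Cg .
\]
They lie in $L^1\cap L^2$, since $\{|b|>k\}$ has finite measure. By \eqref{eq:slice}, $\|[b]_k\|_{\infty,2}\le C$. Letting $k\to0$ in \eqref{eq:GN} and \eqref{eq:limit}, we obtain
\begin{equation}\label{eq:b}
b\in L^6,\qquad\Phi(b^2\tilde\rho\tilde v)=0 .
\end{equation}

\emph{Step 2: the subsonic case.} If $|a|<c$, the operator $\mathcal L=\partial_t+M_0\partial_y$ is elliptic. So $\mathcal L^{-1}$ maps $L^{6/5}$ to $L^3$, and $\nabla\mathcal L^{-1}$ is bounded on $L^2$ and on $L^3$. Put $M_1=M_0-M(Z,b)$. For small $\delta$, the quantity $\|M_1\|_\infty+\|\nabla M_1\|_2$ is small.

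Since $M_1\partial_yY=\partial_y(M_1Y)-(\partial_yM_1)Y$, the map $Y\mapsto\mathcal L^{-1}(M_1\partial_yY+e)$ is a contraction on $\{Y\in L^3:\nabla Y\in L^2\}$. Its fixed point $Y$ satisfies
\[
\|\nabla(Z-Y)\|_2\le C_*\|\mathcal L(Z-Y)\|_2\le C_*\|M_1\|_\infty\|\nabla(Z-Y)\|_2 .
\]
So $Z-Y$ is constant, and it vanishes because it tends to $0$ in measure. Thus $Z\in L^3\cap L^\infty$. Hence $U\in L^6$ and $|Z|^2\in L^2$, and \eqref{eq:goal2} follows from \eqref{eq:Q} and \eqref{eq:b}.

\emph{Step 3: the supersonic case.} Let $|a|>c$ and $\nu=(|a|^2/c^2-1)^{1/2}$. The $2\times2$ system with matrix $M(Z,0)$ is strictly hyperbolic near $Z=0$. It has Riemann invariants $r_\pm=\nu\eta\pm|a|^2\vartheta+O(|Z|^2)$, with speeds $c_\pm(r_+,r_-)=\pm\nu^{-1}+O(|Z|)$. By \eqref{eq:Z},
\begin{equation}\label{eq:riemann}
\partial_tr_\pm+c_\pm\partial_yr_\pm=e_\pm+O(|b||\nabla U|),\qquad e_\pm\in\E .
\end{equation}
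Write $\partial_\pm=\partial/\partial r_\pm$. Let $\omega(r_+,r_-)$ solve the linear ordinary differential equation $\partial_-(c_+\omega)=c_-\partial_-\omega$ with $\omega=1$ for $r_-=0$. With $z=[r_+]_k$ define
\[
\Theta_1=\omega z^2,\qquad\Theta_2=c_+\Theta_1-\int_0^{r_+}\Theta_1\,\partial_+c_+\,dr_+ .
\]
Then $\partial_+\Theta_2=c_+\partial_+\Theta_1$ and $\partial_-\Theta_2=c_-\partial_-\Theta_1+O(|z|^3)$. Hence
\[
\partial_t\Theta_1+\partial_y\Theta_2=\sum_\pm\partial_\pm\Theta_1\,(\partial_tr_\pm+c_\pm\partial_yr_\pm)+O(|z|^3|\nabla U|).
\]
The functions $\partial_\pm\Theta_1$ are $O(|z|)$ and are Lipschitz uniformly in $k$. So \eqref{eq:product} and \eqref{eq:riemann} give fields $X^k\in L^1\cap L^2$ with
\begin{equation}\label{eq:X}
X^k=z^2(1,\nu^{-1})+O(z^2|U|+|z|\Gamma),\qquad|\nabla\cdot X^k|\le Cg+C_*(|zb|+|z|^3)|\nabla U| .
\end{equation}
The number $I_k=1+\|\nabla\cdot X^k\|_1$ is finite, because $\{z\ne0\}$ has finite measure. By \eqref{eq:slice} and \eqref{eq:GN},
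\begin{equation}\label{eq:z}
\|z\|_{\infty,2}^2\le C_*I_k+C,\qquad\|z\|_6^3\le C_*\|\nabla U\|_2\,I_k+C .
\end{equation}

To control $zb$ we use that the two factors travel in different directions. For fields $X,Y\in L^1\cap L^2$ with integrable divergence,
\[
\Bigl|\int(X_2Y_1-X_1Y_2)\Bigr|\le\|X_1\|_{\infty,1}\|\nabla\cdot Y\|_1+\|Y_1\|_{\infty,1}\|\nabla\cdot X\|_1 .
\]
This follows, after mollification, by differentiating $\iint_{y<y'}X_1(t,y)Y_1(t,y')\,dy\,dy'$ in $t$ and integrating over $\R$. For $X=X^k$ and $Y=Y^j$ the right side is at most $CI_k$, uniformly in $j$. For small $\delta$ the integrand on the left is at least
\[
\frac{\rho_\infty|a|}{2\nu}\,z^2[b]_j^2-C\Gamma^2 .
\]
Letting $j\to0$ gives $\|zb\|_2^2\le CI_k$. Inserting this and \eqref{eq:z} into \eqref{eq:X}, we find
\[
I_k\le C+CI_k^{1/2}+C_*\|\nabla U\|_2^2\,I_k .
\]
Fix $\delta$ so small that $C_*\|\nabla U\|_2^2\le\frac12$. Then $I_k\le C$. Letting $k\to0$, we get $r_+\in L^6$ and $r_+b\in L^2$. The same argument applies to $r_-$, so $U\in L^6$.

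By \eqref{eq:X}, the divergences $\nabla\cdot X^k$ now have a common integrable majorant. The limit of $X^k$ differs from $r_+^2(1,\nu^{-1})$ by an $L^2$ field. So \eqref{eq:limit} shows that $r_+^2(1,\nu^{-1})$ has zero flux, and so does $r_-^2(1,-\nu^{-1})$. Finally, \eqref{eq:Q} can be written as
\[
4|a|\,Q(U)=2b^2(1,0)+r_+^2(1,\nu^{-1})+r_-^2(1,-\nu^{-1})+O(|U|^3).
\]
Together with \eqref{eq:b}, this proves \eqref{eq:goal2} and Theorem \ref{thm:plane}.\qed

\begin{thebibliography}{99}

\bibitem{Bony} J.-M. Bony, \emph{Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1 d'espace}, Journ\'ees \'Equations aux d\'eriv\'ees partielles, Saint-Jean-de-Monts, 1987.

\bibitem{Chae} D. Chae, \emph{Remarks on the Liouville type results for the compressible Navier--Stokes equations in $\R^N$}, Nonlinearity \textbf{25} (2012), 1345--1349.

\bibitem{CFY} Y. Cho, E. Feireisl and M. Yang, \emph{Liouville-type theorems for steady solutions of the barotropic Navier--Stokes system}, arXiv:2412.17585.

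\bibitem{CM} A. Cianchi and V. Maz'ya, \emph{Second-order two-sided estimates in nonlinear elliptic problems}, Arch. Ration. Mech. Anal. \textbf{229} (2018), 569--599.

\bibitem{Galdi} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{GW} D. Gilbarg and H. F. Weinberger, \emph{Asymptotic properties of steady plane solutions of the Navier--Stokes equations with bounded Dirichlet integral}, Ann. Scuola Norm. Sup. Pisa (4) \textbf{5} (1978), 381--404.

\bibitem{Hor} L. H\"ormander, \emph{Estimates for translation invariant operators in $L^p$ spaces}, Acta Math. \textbf{104} (1960), 93--140.

\bibitem{JTY} Q. Jiu, J. Tan and Z. Yan, \emph{On Liouville type theorems for the 3D steady isentropic Navier--Stokes system without D-condition}, arXiv:2601.02791.

\bibitem{Lax} P. D. Lax, \emph{Shock waves and entropy}, in: Contributions to Nonlinear Functional Analysis, Academic Press, 1971, 603--634.

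\bibitem{LL} J. Leray and J.-L. Lions, \emph{Quelques r\'esultats de Vi\v sik sur les probl\`emes elliptiques non lin\'eaires par les m\'ethodes de Minty--Browder}, Bull. Soc. Math. France \textbf{93} (1965), 97--107.

\bibitem{LY} D. Li and X. Yu, \emph{On some Liouville type theorems for the compressible Navier--Stokes equations}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 4719--4733; arXiv:1209.3718.

\bibitem{LN} Z. Li and P. Niu, \emph{Notes on Liouville type theorems for the stationary compressible Navier--Stokes equations}, arXiv:2009.04150.

\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models}, Oxford University Press, 1998.

\bibitem{Tolk} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations \textbf{51} (1984), 126--150.

\bibitem{Tsai} T.-P. Tsai, \emph{Liouville type theorems for stationary Navier--Stokes equations}, arXiv:2005.09691.

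\bibitem{Zhong} X. Zhong, \emph{A Liouville theorem for the compressible Navier--Stokes equations}, Math. Methods Appl. Sci. \textbf{41} (2018), 5091--5095.

\end{thebibliography}

\end{document}
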